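\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Fundamental groups of simple $C^*$-algebras by corners and infinite tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give elementary proofs of the two theorems of Nawata and Watatani on the
fundamental group $\mathcal{F}(A)$ of a unital simple $C^*$-algebra with unique
trace: it is a group, countable for separable $A$, and the positive units of any
countable subring of $\mathbb{R}$ occur as $\mathcal{F}(A)$ for both nuclear and
non-nuclear $A$. The examples are explicit infinite tensor products, and their
self-similarity is a permutation of the factors. We use no Picard groups,
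$K$-theory or classification.
\end{abstract}

\section{Introduction}

The fundamental group of a factor of type $II_1$, due to Murray and von Neumann
\cite{MN}, records which amplifications of the factor are isomorphic to it.
It is $\mathbb{R}_+^\times$ for the hyperfinite factor. Connes \cite{Co1} found
factors for which it is countable, and Popa \cite{Po} obtained every countable
subgroup of $\mathbb{R}_+^\times$. Nawata and Watatani \cite{NW} defined an
analogous invariant $\mathcal{F}(A)$ for a unital simple $C^*$-algebra $A$ with
unique trace, and proved two theorems about it.

The first \cite[Theorem 3.1]{NW} says that $\mathcal{F}(A)$ is a subgroup of
$\mathbb{R}_+^\times$, countable when $A$ is separable. Its proof constructs a
homomorphism on the Picard group of $A$ from bases of Hilbert modules, as do the
generalizations in \cite{N} and \cite{K}. One can also identify
$\mathcal{F}(A)$ with the group of trace-scaling constants of
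$A\otimes\mathbb{K}$ by Brown's theorem \cite{B}; see \cite[Section 3]{NW}.
The second \cite[Theorem 3.14]{NW} says that, for a countable unital subring
$R\subset\mathbb{R}$, the group $R_+^\times$ of positive units is the fundamental
group of a separable nuclear algebra and also of a non-nuclear one.
That proof rests on three substantial results. The Effros--Handelman--Shen
theorem \cite{EHS} supplies an AF-algebra, Elliott's classification \cite{E}
shows that it is isomorphic to its corners, and Pimsner's work on ranges of
traces \cite{Pi} handles the non-nuclear case. The larger supply of non-nuclear
examples in \cite{NW2} depends on Popa's factors.

In this note we prove both theorems without these tools. For the first, we pull
a projection back through an isomorphism of $A$ onto a corner, which shows in
one step that $\mathcal{F}(A)$ is closed under division. For the second, we
write down the algebra:
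$$
A=\bigotimes_{\theta\in R\cap[0,1)}D_\theta^{\otimes\infty}.
$$
Here $D_\theta$ is a matrix algebra for rational $\theta$, and the continued
fraction algebra of Effros and Shen \cite{ES} for irrational $\theta$.
Cutting $D_\lambda$ by a projection of trace $\lambda$ gives $D_{\lambda'}$,
where $\lambda'$ is the fractional part of $1/\lambda$. If $\lambda<1$ is a
positive unit of $R$, then $D_\lambda$ and $D_{\lambda'}$ both occur infinitely
often in $A$, so cutting one factor does not change $A$. Conversely, all traces
of projections lie in $R$, since $R$ is a ring. The argument applies to
uncountable rings as well.

The reindexing is a form of the Eilenberg swindle. Its closest precedent known
to us is the endomorphism $x\mapsto p\otimes x$ of an infinite tensor power, used
by Cuntz \cite{Cu1} for UHF algebras and by Dykema and R{\o}rdam
\cite[Section 2]{DR} in general to construct purely infinite crossed products.
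Including infinitely many copies of the corner among the factors makes such a
shift an isomorphism onto a corner. As in \cite{NW}, we pass to a non-nuclear
algebra by tensoring with $C_r^*(\mathbb{F}_2)$. Lemmas \ref{lem:ES} and
\ref{lem:int} below are known in substance, and we include their short proofs.

\section{Corners and traces of projections}\label{sec:corner}

A trace means a tracial state, and tensor products are minimal. A unique trace
is always written $\tau$, and so is its unnormalized extension $\tau\otimes Tr$
to $M_\infty(A)=\bigcup_nM_n(A)$. A projection \emph{over} $A$ is a projection
$p\in M_\infty(A)$, and we put $A_p=pM_\infty(A)p$. Let $P(A)$ be the set of
traces of projections over $A$.

Besides basic $C^*$-algebra theory, we use the following standard facts.
\begin{enumerate}
\item[(a)] Projections at distance less than $1$ are unitarily equivalent.
If $A$ is the closure of a directed union of unital $C^*$-subalgebras $A_i$,
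then each projection over $A$ is equivalent to one over some $A_i$, and each
nonzero closed ideal of $A$ contains a nonzero element of some $A_i$.
\item[(b)] Any tensor product of unital simple $C^*$-algebras with unique trace
is simple with unique trace. For two factors, simplicity is in \cite{T}. If
$\sigma$ is a trace on the product and $y\geq0$, then $\sigma(\,\cdot\otimes y)$
is a multiple of $\tau$, whence $\sigma=\tau\otimes\tau$. Infinite products are
directed limits of finite ones.
\item[(c)] The algebra $C_r^*(\mathbb{F}_2)$ is simple with unique trace
\cite{Pow}, and is not nuclear \cite{T}. Nuclearity passes to closures of
directed unions and to ranges of conditional expectations; see \cite{BO}.
\end{enumerate}

The first lemma divides the trace of a projection without changing its corner.
The entrywise amplification in its proof also appears in \cite{NW}, after
Definition 3.2, where it describes products.

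\begin{lem}\label{lem:div}
Let $A$ be unital and simple with unique trace, and let $p,q$ be nonzero
projections over $A$ with $A_p\cong A$. Then some projection $r$ over $A$
satisfies $A_r\cong A_q$ and $\tau(r)=\tau(q)/\tau(p)$.
\end{lem}
\begin{proof}
We first recall why $q$ is equivalent to a subprojection $q'$ of
$p^{(k)}=p\oplus\dots\oplus p$ for some $k$. Choose $n$ with $p,q\in M_n(A)$.
As $M_n(A)$ is unital and simple, $q=\sum_{i=1}^ka_ipb_i$ with
$a_i,b_i\in M_n(A)$. The row $x=(qa_i)_i$ and the column $y=(pb_iq)_i$ satisfy
$xy=q$, so $q\leq\|x\|^2y^*y$ and $y^*y$ is invertible in $A_q$. Then
$v=y(y^*y)^{-1/2}$ satisfies $v^*v=q$ and $q':=vv^*\leq p^{(k)}$.

Let $\varphi:A\to A_p$ be an isomorphism. Uniqueness of the trace gives
$\tau\circ\varphi=\tau(p)\tau$. Applying $\varphi$ entrywise, we get an
isomorphism $\varphi_k:M_k(A)\to A_{p^{(k)}}$ that also multiplies the trace by
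$\tau(p)$. Put $r=\varphi_k^{-1}(q')$. Then $A_r\cong A_{q'}\cong A_q$ and
$\tau(p)\tau(r)=\tau(q)$.
\end{proof}

Next we describe the tensor factors, following \cite{ES} in the irrational
case. For $0<\theta<1$, let $\theta'=\theta^{-1}-\lfloor\theta^{-1}\rfloor$.

\begin{lem}\label{lem:ES}
There are unital simple AF-algebras $D_\theta$, $0\leq\theta<1$, each with unique
trace, such that
\begin{enumerate}
\item $P(D_\theta)\subset\mathbb{Z}+\mathbb{Z}\theta$;
\item if $\theta\neq0$, then $pD_\theta p\cong D_{\theta'}$ for a projection
$p\in D_\theta$ with $\tau(p)=\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\theta=m/n$ in lowest terms, with $0=0/1$, take $D_\theta=M_n(\mathbb{C})$
and $p$ of rank $m$. Then $\mathbb{Z}+\mathbb{Z}\theta=\frac1n\mathbb{Z}$, and
for $m\neq0$ the denominator of $\theta'$ is $m$.

Let $\theta$ be irrational. Euclid's algorithm, started at $t_0=1$ and
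$t_1=\theta$, gives integers $c_n\geq1$ and numbers
$t_n\in\mathbb{Z}+\mathbb{Z}\theta$ with
$$
t_{n-1}=c_nt_n+t_{n+1},\qquad 0<t_{n+1}<t_n\qquad(n\geq1).
$$
Put $k_0=1$, $k_1=c_1$ and $k_{n+1}=c_{n+1}k_n+k_{n-1}$. Let $D_\theta$ be the
inductive limit of the algebras
$F_n=M_{k_n}(\mathbb{C})\oplus M_{k_{n-1}}(\mathbb{C})$, $n\geq1$, under
\begin{equation}\label{eq:emb}
(x,y)\longmapsto
(\mathrm{diag}(\underbrace{x,\dots,x}_{c_{n+1}},y),\,x).
\end{equation}
Each summand of $F_n$ has nonzero image in both summands of $F_{n+2}$, so
$D_\theta$ is simple by (a).

By \eqref{eq:emb}, traces on $D_\theta$ correspond to sequences $(u_n)_{n\geq0}$
in $[0,1]$ with $u_0=1$ and $u_{n-1}=c_nu_n+u_{n+1}$. Here $u_n$ and $u_{n+1}$
are the values on minimal projections in the two summands of $F_n$.
The sequence $(t_n)$ is one solution. For any solution, induction gives
$$
u_{n+1}-t_{n+1}=(-1)^nk_n(u_1-t_1).
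$$
The left side is bounded and $k_n\to\infty$, so $u_n=t_n$ for all $n$. Thus the
trace is unique, and (1) follows from (a).

Take $p=(e_{11},0)\in F_1$, which has trace $t_1=\theta$. Its image in $F_2$ has
ranks $(c_2,1)$. Compressing \eqref{eq:emb} by $p$ gives maps of the same form.
Hence $pF_2p\subset pF_3p\subset\cdots$ is the system built from
$c_2,c_3,\dots$ in place of $c_1,c_2,\dots$. These are the quotients in Euclid's
algorithm for $t_2/t_1=\theta'$, which proves (2).
\end{proof}

The last lemma is needed only for the non-nuclear examples. It is due to Pimsner
and Voiculescu \cite{PV}. We give Connes' proof \cite{Co2}, which builds on
\cite{Cu2} and \cite{JV}, in the form explained by Effros \cite{Ef}.

\begin{lem}\label{lem:int}
We have $P(C_r^*(\mathbb{F}_2))\subset\mathbb{Z}$.
\end{lem}
\begin{proof}
The group $\mathbb{F}_2$ acts freely, with two orbits, on the edges of its
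Cayley tree. So the $\ell^2$-space of the edges carries two copies of the regular
representation. Sending each edge to its endpoint farther from the identity $e$
is a bijection onto $\mathbb{F}_2\setminus\{e\}$. Let $V$ be the resulting
isometry into $\ell^2(\mathbb{F}_2)$, and define a $*$-homomorphism on
$C_r^*(\mathbb{F}_2)$ by $\pi(x)=V(x\oplus x)V^*$.

For $g\in\mathbb{F}_2$, an edge has the same farther endpoint from $e$ and from
$g$ unless it lies on the path joining them. Hence $g-\pi(g)$ has finite rank.
All diagonal entries of $x$ and of $\pi(x)$ equal $\tau(x)$, except that the
entry of $\pi(x)$ at $e$ is $0$. Therefore $Tr(x-\pi(x))=\tau(x)$ whenever
$x-\pi(x)$ is of trace class. The same holds for matrices, with $\pi$ applied
entrywise.

Given a projection $q$ over $C_r^*(\mathbb{F}_2)$, choose a self-adjoint matrix
$x$ over the group ring with $\|x-q\|<1/4$. Let $f$ be the spectral projection of
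$x$ for $(3/4,5/4)$. Then $\|f-q\|<1/2$, so $\tau(f)=\tau(q)$. The operator
$$
S=f-\pi(f)=\frac1{2\pi i}\oint_{|z-1|=1/2}
(z-x)^{-1}(x-\pi(x))(z-\pi(x))^{-1}\,dz
$$
is of trace class, since the integrand is continuous in trace norm. Thus
$\tau(q)=Tr(S)$. Now $S^2$ commutes with the projections $f$ and $\pi(f)$. On
each eigenspace of $S^2$ with nonzero eigenvalue, the trace of $S$ is therefore a
difference of two finite ranks. As $S$ vanishes on $\ker S^2$, the number $Tr(S)$
is a convergent sum of integers, hence an integer.
\end{proof}

\section{Fundamental groups}\label{sec:fun}

For a unital simple $C^*$-algebra $A$ with unique trace, the definition in
\cite{NW} reads
$$
\mathcal{F}(A)=\{\tau(p)\ |\ p\text{ is a projection over }A
\text{ with }A_p\cong A\}.
$$
These numbers are positive, because a trace on a simple algebra is faithful.

\begin{thm}[{\cite[Theorem 3.1]{NW}}]\label{thm:group}
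For every unital simple $C^*$-algebra $A$ with unique trace, $\mathcal{F}(A)$ is
a subgroup of $\mathbb{R}_+^\times$. It is countable when $A$ is separable.
\end{thm}
\begin{proof}
The unit of $A$ gives $1\in\mathcal{F}(A)$. If $A_p\cong A\cong A_q$, then
Lemma \ref{lem:div} gives $\tau(q)/\tau(p)\in\mathcal{F}(A)$. So $\mathcal{F}(A)$
is a group. By (a), projections in $M_n(A)$ with different traces are at distance
at least $1$. If $A$ is separable, it follows that $P(A)$ is countable, and so is
its subset $\mathcal{F}(A)$.
\end{proof}

\begin{cor}\label{cor:upper}
If $P(A)$ is contained in a unital subring $R$ of $\mathbb{R}$, then
$\mathcal{F}(A)\subset R_+^\times$.
\end{cor}
\begin{proof}
If $s\in\mathcal{F}(A)$, then both $s$ and $s^{-1}$ lie in
$\mathcal{F}(A)\subset P(A)\subset R$.
\end{proof}

\begin{rem}
Lemma \ref{lem:div}, applied to $s$ and $s^{-1}$, shows that $sP(A)=P(A)$ for
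$s\in\mathcal{F}(A)$. Since $\tau_*(K_0(A))=P(A)-P(A)$, this also recovers the
$K$-theoretical obstruction of \cite[Proposition 3.7]{NW}.
\end{rem}

We turn to the realization theorem. Its countable case is
\cite[Theorem 3.14]{NW}.

\begin{thm}\label{thm:ring}
For every unital subring $R$ of $\mathbb{R}$, there are a nuclear $C^*$-algebra
$A$ and a non-nuclear $C^*$-algebra $B$, both unital and simple with unique
trace, such that
$$
\mathcal{F}(A)=\mathcal{F}(B)=R_+^\times.
$$
If $R$ is countable, then both are separable and $A$ is an AF-algebra.
\end{thm}
\begin{proof}
Let $D_\theta^{\otimes\infty}$ be the tensor product of a sequence of copies of
$D_\theta$, and put
$$
A=\bigotimes_{\theta\in R\cap[0,1)}D_\theta^{\otimes\infty},\qquad
B=A\otimes C_r^*(\mathbb{F}_2).
$$
By (b) and (c), both are unital and simple with unique trace. They are separable
if $R$ is countable. The algebra $A$ is the closure of a directed union of
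finite-dimensional algebras $F$, each a finite tensor product of
finite-dimensional subalgebras of the factors. So $A$ is nuclear. The algebra $B$
is not, since $\tau\otimes\mathrm{id}$ is a conditional expectation onto
$C_r^*(\mathbb{F}_2)$. Let $E=A\otimes C$, where $C$ is either $\mathbb{C}$ or
$C_r^*(\mathbb{F}_2)$. We show that $\mathcal{F}(E)=R_+^\times$.

Let $\lambda\in R_+^\times$ with $\lambda<1$. Then $\lambda$ and $\lambda'$ both
belong to $R\cap[0,1)$. Take the projection $p$ of Lemma \ref{lem:ES}(2) in one
of the factors $D_\lambda$ of $E$. It has trace $\lambda$, and $pEp$ is obtained
from $E$ by replacing this one factor with $D_{\lambda'}$. Every $D_\theta$ with
$\theta\in R\cap[0,1)$ still occurs a countably infinite number of times, so
reindexing the factors gives $pEp\cong E$. Hence $\lambda\in\mathcal{F}(E)$, and
$R_+^\times\subset\mathcal{F}(E)$ by Theorem \ref{thm:group}.

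For the other inclusion, consider one of the algebras
$F=\bigoplus_jM_{n_j}(\mathbb{C})$ above. A minimal projection in its $j$-th
summand is equivalent to a tensor product of projections of the factors. Its
trace $w_j$ is thus a product of elements of $R$ by Lemma \ref{lem:ES}(1), and so
lies in $R$. By (a), every projection over $E$ is equivalent to one over some
$F\otimes C=\bigoplus_jM_{n_j}(C)$. Its trace is then $\sum_jw_j\tau(q_j)$ for
certain projections $q_j$ over $C$. Each $\tau(q_j)$ is an integer, trivially for
$C=\mathbb{C}$ and by Lemma \ref{lem:int} otherwise. Hence $P(E)\subset R$, and
Corollary \ref{cor:upper} completes the proof.
\end{proof}

\begin{ex}
To obtain a single scaling constant $\lambda\in(0,1)$, two kinds of factors
suffice. For $A=D_\lambda^{\otimes\infty}\otimes D_{\lambda'}^{\otimes\infty}$,
the same proof gives
$$
\{\lambda^n\ |\ n\in\mathbb{Z}\}\subset\mathcal{F}(A)\subset
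\mathbb{Z}[\lambda,\lambda^{-1}]_+^\times .
$$
Both inclusions are equalities if $\lambda$ is transcendental, if
$\lambda=2-\sqrt3$, or if $1/\lambda$ is a prime number. In the last case
$D_{\lambda'}=\mathbb{C}$ and $A$ is a UHF algebra.
\end{ex}

\begin{ex}
Taking $R=\mathbb{R}$ in Theorem \ref{thm:ring}, we obtain a unital simple
nuclear $C^*$-algebra with unique trace and fundamental group
$\mathbb{R}_+^\times$. Thus the countability in Theorem \ref{thm:group} requires
separability even for nuclear algebras.
\end{ex}

\end{document}
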